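# Strategic stability in infinite games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohlberg and Mertens (1986) asked for a solution that exists, is connected, admissible and invariant, and satisfies both backward and forward induction. Mertens (1989, 1991) constructed one for finite games. We construct one for all games with compact convex strategy sets, continuous multi-affine payoffs, and at most countably many players. This class includes games played with countably or finitely additive strategies, and infinite-horizon extensive form games with a continuum of actions and noisy signals. Stable sets exist, are connected, and consist of perfect, limit undominated equilibria. They contain proper and sequential equilibria, and satisfy iterated dominance, forward induction, invariance, small worlds, decomposition and player splitting. In finite games they are exactly the stable sets of Mertens. Examples show why forward induction and invariance take the form we give them, and settle two questions of Flesch, Kops, Vermeulen and Zseleva (2025).

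## 1 Introduction

Strategic stability (Kohlberg and Mertens, 1986) selects sets of Nash equilibria that meet several decision-theoretic requirements at once. A solution should be connected and avoid dominated strategies. It should contain a sequential equilibrium, survive the deletion of dominated strategies and of inferior responses, and not depend on how the game is presented. Mertens (1989, 1991) proved that these requirements are compatible in finite games.

Prices, quantities, types and time horizons are rarely modeled as finite. For such games there are good definitions of perfect, proper and sequential equilibrium, each meeting part of the list. This paper shows that the requirements can be met jointly.

EARLIER CONTRIBUTIONS. One line of work extends single-valued refinements. Simon and Stinchcombe (1995) treat perfect and proper equilibrium in compact and continuous games, and Marinacci (1997) treats finitely additive strategies. Our starting point is Flesch, Kops, Vermeulen and Zseleva (2025), henceforth FKVZ. They define perfection against mistakes of every kind, and prove existence for compact convex strategy sets. They obtain limit undominatedness when strictly positive strategies exist, and one inclusion of invariance for finitely additive strategies. They leave stronger invariance and the extensive form open. For the extensive form, see Myerson and Reny (2020), and Greinecker, Meier and Podczeck (2026), who prove existence of sequential equilibrium when information depends continuously on actions.

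A second line carries the 1986 definition of stability over to infinite games (Al-Najjar, 1995; Carbonell-Nicolau, 2011; Norman, 2018). That definition violates connectedness and backward induction already in finite games. We know of no earlier solution concept that meets all the requirements even for continuous games on the unit square.

HALLMARKS AND RESULTS. Items [1] and [2] describe the approach, and items [3] to [5] the results.

**[1] Scope.** We work under the hypotheses of the existence theorem of FKVZ, and also allow countably many players (Def 5). Strategy sets need not be metrizable.

**[2] Essential maps.** Mertens' construction uses the interior of the space of trembles, its top-dimensional homology class, and the finiteness properties of semi-algebraic sets. An infinite game offers none of these. We replace the interior by a version of the increasing carriers of FKVZ. We replace the top class by a notion of essentiality that makes no reference to dimension (Def 1). Two lemmas on essential components (Lemmas 3 and 4) replace semi-algebraic geometry.

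**[3] Existence.** Every game in our class has a stable set, and stable sets are connected (Thm 11).

**[4] Game theoretic requirements.** Stable sets consist of perfect and limit undominated equilibria (Thm 13), and satisfy iterated dominance and forward induction (Thm 14, Cor 15). Every stable set contains a proper equilibrium in the games of Simon and Stinchcombe (Thm 16), and a sequential equilibrium in the games of Greinecker, Meier and Podczeck (Thm 17). Invariance holds in both directions (Thm 19). So do Mertens' further requirements of small worlds, decomposition and player splitting (Thms 20 and 21).

**[5] Relation to earlier notions.** In finite games we recover exactly Mertens' stable sets (Thm 22). We also answer two questions of FKVZ in the negative. A weak perfect equilibrium need not be perfect in their sense (Example A). With countable action sets, a perfect equilibrium need not be perfect in the sense of Marinacci (Example C).

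SETUP OF THE PAPER. Section 2 states the topological tools, which are proved in the Appendix. Section 3 defines stable sets, and Section 4 gives motivating examples. Sections 5 to 8 establish the requirements. Section 9 makes the comparison with earlier notions, and Section 10 concludes.

RELATED LITERATURE. Hillas (1990) gives another reformulation of stability for finite games, and Govindan and Wilson (2025) axiomatize stable outcomes of generic finite extensive form games. Bajoori, Flesch and Vermeulen (2013) document difficulties with invariance and with finite approximations in compact games. Khan, Pedersen and Stinchcombe (2026) obtain finitely additive equilibria in all bounded games. Whitmeyer (2026) shows that in such generality one cannot require the set of strictly dominated actions to be null.

## 2 Preliminaries

COMPACT SETS. Compact spaces are Hausdorff and maps are continuous. A *continuum* is a non-empty compact connected space. A *compact convex set* is non-empty and lies in a Hausdorff locally convex space. A *polytope* $D$ is the convex hull of finitely many points, and $\partial D$ is its relative boundary. A *Kakutani correspondence* has a closed graph and non-empty convex values.

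For compact $X$, let $\mathcal K(X)$ be the space of non-empty closed subsets of $X$ with the Vietoris topology. This topology is generated by the families $\{T: T\subseteq O\}$ and $\{T:T\cap O\ne\emptyset\}$ with $O$ open. The space $\mathcal K(X)$ is compact, and the continua form a closed subset of it. Taking products of sets, and taking images under a map, are continuous operations.

ESSENTIAL MAPS. Let $H^*$ denote Čech cohomology with coefficients in a fixed field, for instance $\mathbb Q$. Given maps $p:X\to Y$ and $g:Y'\to Y$ of compact spaces, the *pull-back* of $p$ along $g$ is the projection $p'$ from
$$g^*X=\{(y',x): g(y')=p(x)\}$$
to $Y'$.

**Definition 1 (essential map).** The map $p$ is *essential* if, for every such $g$ and every closed $B\subseteq Y'$, the homomorphism $H^*(Y',B)\to H^*(g^*X,p'^{-1}(B))$ is injective. When $p$ is understood, we say that $X$ is essential over $Y$.

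**Lemma 2.**

[1] Essential maps are onto. Pull-backs of essential maps are essential, as are the composition and the product of two essential maps. If $p\circ q$ is essential, so is $p$.

[2] A surjection whose fibers are homeomorphic to compact convex sets is essential. Its domain is connected if its range is.

[3] Fix $p:X\to Y$. If a downward directed family of closed subsets of $X$ consists of sets essential over $Y$, its intersection is essential over $Y$.

[4] If every finite partition of $X$ into closed sets has a cell that is essential over $Y$, then some connected component of $X$ is essential over $Y$.

For a polytope $D$ of dimension $m$, let $[D]$ be a generator of $H^m(D,\partial D)$. Given $p:X\to Q$ and $D\subseteq Q$, we say that $X$ *spans* $D$ if $p^*[D]\neq0$ in $H^m(p^{-1}(D),p^{-1}(\partial D))$. This is the essentiality condition of Mertens. The word is borrowed from the closely related property of Simon, Spież and Toruńczyk (2020).

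**Lemma 3.** Let $p$ map a compact space $X$ to a compact convex set $Q$. The following are equivalent.

[1] The map $p$ is essential.

[2] Every finite subset of $Q$ lies in a polytope $D\subseteq Q$ that $X$ spans.

[3] For every compact $Y$ and every Kakutani correspondence $\Psi:Y\times X\rightrightarrows Q$, the set $\{(y,x):p(x)\in\Psi(y,x)\}$ is essential over $Y$.

If these hold, some connected component of $X$ is essential over $Q$.

**Lemma 4.** Let $Y$ be a continuum, $Q$ a compact convex set, and $\Psi:Y\times Q\rightrightarrows Q$ a Kakutani correspondence. Then $\{(y,x):x\in\Psi(y,x)\}$ has a connected component that is essential over $Y$.

Lemma 3 extends finite-dimensional arguments of Mertens (1989, 1991). Lemma 4 combines the ideas of the continuation theorem of Browder (1960) and the fixed point transfer of Dold (1976). For a component that maps onto $Y$, see Solan and Solan (2022).

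## 3 Stable sets

### 3.1 Compact games

**Definition 5 (compact game).** A *compact game* $\Gamma=(N,\Sigma,U)$ has a finite or countable set $N$ of players, a compact convex strategy set $\Sigma_i$ for each $i\in N$, and payoff functions $U_i$ on $\Sigma=\prod_j\Sigma_j$ that are continuous, and affine in each $\sigma_j$ separately.

We write $(\sigma_i\mid\tau)$ for the profile $\tau$ with $\tau_i$ replaced by $\sigma_i$, and $\mathrm{BR}(\tau)$ for the set of profiles of best responses to $\tau$. The correspondence BR is Kakutani.

The two classic classes in Section 6 of FKVZ consist of compact games with finitely many players. A *game with countably additive strategies* has compact metric action sets $A_i$, continuous payoffs, and Borel probability measures as strategies. A *game with finitely additive strategies* has arbitrary action sets, payoffs that are uniform limits of simple functions on rectangles, and probability charges as strategies. Further examples are the Bayesian games of Milgrom and Weber (1985) and the extensive form games of Section 7.2.

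### 3.2 A definition of stability

**Trembles.** Identify $\Sigma_i$ with $\Sigma_i\times\{1\}$, so that a multiple $t\rho_i$ of a strategy determines its *size* $|t\rho_i|=t$. Put
$$P_i=\{t\rho_i: 0\le t\le1,\ \rho_i\in\Sigma_i\},\qquad P=\prod_iP_i .$$
Write $\eta\ge\eta'$ if each $\eta_i-\eta_i'$ is a non-negative multiple of a strategy. For $\mu\in\Sigma$ and $0<t\le\delta<1$, define the compact convex sets
$$P(\delta)=\{\eta\in P:|\eta_i|\le\delta\text{ for all }i\},\qquad P(t\mu,\delta)=\{\eta\in P(\delta):\eta\ge t\mu\}=t\mu+P(\delta-t).$$

**Absorption.** A tremble or strategy profile $\eta$ *absorbs* $\nu\in\Sigma$ if $\eta\ge c\nu$ for some $c>0$. When strategies are measures, every set of actions that has positive probability under $\nu_i$ then has positive weight under $\eta_i$. In the terms of FKVZ, the carrier of $\eta$ includes that of $\nu$.

**The equilibrium graph.** If the players intend $\kappa\in\Sigma$ and tremble by $\eta\in P$, they play
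$$\tau(\eta,\kappa)=\big((1-|\eta_i|)\kappa_i+\eta_i\big)_{i\in N}.$$
The equilibria of the perturbed games form the compact set
$$E=\{(\eta,\kappa)\in P\times\Sigma:\kappa\in \mathrm{BR}(\tau(\eta,\kappa))\}.$$
For closed $Z\subseteq E$ and $Q\subseteq P$, put $Z|Q=Z\cap(Q\times\Sigma)$. We say that $Z$ *covers* $Q$ if $Z|Q$ is essential over $Q$. By Lemma 2[1], this remains true when $Z$ is enlarged or $Q$ is reduced. The *trace* of $Z$ is its projection to $\Sigma$. An *$(\varepsilon,\nu)$-continuum* is a continuum in $E|P(c\nu,\varepsilon)$ for some $c>0$.

**Definition 6 (stable set).** A family $\mathcal U\subseteq\mathcal K(\Sigma)$ is *attainable* if for every $\varepsilon\in(0,1)$ and $\nu\in\Sigma$ there are $\delta\in(0,\varepsilon]$ and $\mu\in\Sigma$ with the following property. For every $t\in(0,\delta)$, some $(\varepsilon,\nu)$-continuum with trace in $\mathcal U$ covers $P(t\mu,\delta)$.

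A set $S\in\mathcal K(\Sigma)$ is *stable* if every neighborhood of $S$ in $\mathcal K(\Sigma)$ is attainable.

Thus $S$ is approximated by connected sets of perturbed equilibria in which mistakes are small and include any prescribed kind $\nu$. As $t\downarrow0$, these sets provide equilibria, in an essential way, for all small trembles that absorb $\mu$. Since essential maps are onto, $\mu$ necessarily absorbs $\nu$.

### 3.3 A characterization

We characterize the closed sets that contain a stable set. Two lemmas come first.

**Lemma 7.** Let $\mathcal F\subseteq\mathcal K(\Sigma)$ be closed. If every open family containing $\mathcal F$ is attainable, then some member of $\mathcal F$ is stable.

*Proof.* Otherwise compactness gives open families $\mathcal U_1,\dots,\mathcal U_k$ that cover $\mathcal F$, where $\mathcal U_j$ fails the definition at some $(\varepsilon_j,\nu^j)$. Let $\varepsilon=\min_j\varepsilon_j$, and let $\nu$ be the average of the $\nu^j$. Every $(\varepsilon,\nu)$-continuum is an $(\varepsilon_j,\nu^j)$-continuum for each $j$.

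The union of the $\mathcal U_j$ is attainable. Take $\delta$ and $\mu$ for this union and $(\varepsilon,\nu)$. For each $j$ there is $t_j$ such that no $(\varepsilon,\nu)$-continuum with trace in $\mathcal U_j$ covers $P(t_j\mu,\delta)$. But the continuum provided for $t=\min_jt_j$ covers all these sets, and has its trace in some $\mathcal U_j$. ∎

**Lemma 8.** If a closed set $X\subseteq E$ covers $P(t\mu,\delta)$ for every $t\in(0,\delta)$, then it covers $P(\delta)$.

*Proof.* For $0\le t<\delta$, define $g_t:P(\delta)\to P$ by $g_t(\eta)=t\mu+(1-t/\delta)\eta$. For $t>0$ its range is $P(t\mu,\delta)$, so $g_t^*X$ is essential over $P(\delta)$. By compactness, each closed neighborhood of $g_0^*X$ in $P(\delta)\times X$ contains $g_t^*X$ for small $t$, and is therefore essential. By Lemma 2[3], so is $g_0^*X\cong X|P(\delta)$. ∎

Since $\tau(0,\kappa)=\kappa$, compactness also gives the following fact.

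(∗) If $O$ is a neighborhood of a closed set $T\subseteq\Sigma$, there are an open $O'\supseteq T$ and $\varepsilon>0$ such that $\kappa$ and $\tau(\eta,\kappa)$ lie in $O$ whenever $\kappa\in O'$ and $\eta\in P(\varepsilon)$.

Let $E(O,\nu)$ be the closure of the set of $(\eta,\kappa)\in E$ such that $\eta$ absorbs $\nu$, and both $\kappa$ and $\tau(\eta,\kappa)$ lie in $O$.

**Theorem 9.** For a closed set $T\subseteq\Sigma$, the following are equivalent.

[1] $T$ contains a stable set.

[2] For every closed neighborhood $O$ of $T$ and every $\nu\in\Sigma$, the set $E(O,\nu)$ covers $P(\delta)$ for some $\delta>0$.

[3] For every closed neighborhood $O$ of $T$, the set $E\cap(P\times O)$ covers $P(\delta)$ for some $\delta>0$.

*Proof of [1] ⇒ [2].* Take $O'$ and $\varepsilon$ from (∗). The compact subsets of $O'$ form a neighborhood of a stable set, and hence an attainable family. Every $(\varepsilon,\nu)$-continuum with trace inside $O'$ lies in $E(O,\nu)$. So there are $\delta$ and $\mu$ such that $E(O,\nu)$ covers all the sets $P(t\mu,\delta)$. Apply Lemma 8.

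*Proof of [2] ⇒ [3].* This follows from $E(O,\nu)\subseteq E\cap(P\times O)$.

*Proof of [3] ⇒ [1].* Fix $O$, $\varepsilon$ and $\nu$, and take $\delta\le\varepsilon$ as in [3]. For $t\in(0,\delta)$, Lemma 3 gives a component of $E\cap(P(t\nu,\delta)\times O)$ that covers $P(t\nu,\delta)$. It is an $(\varepsilon,\nu)$-continuum, so $\mathcal K(O)$ is attainable. The closed families $\mathcal K(O)$ decrease to $\mathcal K(T)$. Hence every open family containing $\mathcal K(T)$ contains one of them, and Lemma 7 applies. ∎

By Lemma 3, condition [3] can be checked on finite-dimensional polytopes of trembles. The theorem also shows that stable sets are robust to mistakes that depend on play.

**Corollary 10.** Let $O$ be a closed neighborhood of a stable set. For all sufficiently small $\delta>0$ and every Kakutani correspondence $\Psi:\Sigma\rightrightarrows P(\delta)$, there is $(\eta,\kappa)\in E$ such that $\tau=\tau(\eta,\kappa)$ lies in $O$ and $\eta\in\Psi(\tau)$.

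*Proof.* Fix any $\nu$. Apply Lemma 3[3] to $X=E(O,\nu)|P(\delta)$, with $Y$ a point. ∎

## 4 Motivation and illustrative examples

### 4.1 Why all kinds of mistakes are considered

In a finite game, one completely mixed $\nu$ suffices in Definition 6. In an infinite game, full support does not capture every mistake, even when payoffs are continuous.

Recall from Theorem 5 of FKVZ that a Nash equilibrium $\sigma$ is *perfect* if and only if the following holds. For every $\nu\in\Sigma$ and every neighborhood $O$ of $\sigma$, there are $\tau,\kappa\in O$ such that $\kappa\in\mathrm{BR}(\tau)$ and the carrier of $\tau$ includes that of $\nu$. *Weak perfection* only requires $\tau$ to have full support. FKVZ ask whether the two notions agree in all games with countably additive strategies.

**Example A. A full-support equilibrium that is not perfect.** Let $A_1=\{*\}\cup\{0\}\cup\{\pm1/k:k\ge1\}$, with $*$ isolated, and let $A_2=[0,1]$. Put $u_2=0$ and
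$$u_1(*,y)=u_1(0,y)=0,\qquad u_1(\pm 1/k,y)=\pm\cos(k\pi y)/k .$$
These payoffs are continuous. Action $*$ is a best response to $\tau_2$ exactly when $\int\cos(k\pi y)\,d\tau_2=0$ for all $k\ge1$. The cosines and the constants span a dense subspace of $C[0,1]$, so this means that $\tau_2$ is Lebesgue measure $\lambda$.

Let $\sigma_1$ have full support. Then $(\sigma_1,\lambda)$ is a full-support Nash equilibrium, and hence weak perfect. Every strategy near $\sigma_1$ gives $*$ positive probability, so it is a best response only to $\lambda$. As $\lambda$ has no atoms, perfection fails when $\nu_2$ is a Dirac measure. ◁

### 4.2 How the requirements must be read

**Example B. Limits on admissibility, forward induction and invariance.** Let $A_1=\{b\}\cup[0,1]$ and $A_2=\{d\}\cup[0,1]$, with $b$ and $d$ isolated. For $x,y\in[0,1]$, the payoffs are
$$
\begin{array}{c|cc}
 & y & d\\ \hline
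x & -\tfrac12x^2,\ \ xy-\tfrac12y^2 & x-\tfrac12x^2,\ \ 0\\[2pt]
b & 0,\ \ -\tfrac12y^2 & 0,\ \ 1
\end{array}
$$

**Claim.** The only Nash equilibrium is $(0,0)$.

*Proof.* Suppose that $d$ has probability $q>0$. The unique best response of player 1 is $x=q$, and the unique best response to that is $y=q$, a contradiction. So $q=0$, and player 1 uses only $0$ and $b$. If $b$ had positive probability, $d$ would be the unique best response. Hence both players choose $0$. ∎

Consider any solution concept that selects non-empty sets of Nash equilibria, and at least one such set in each game. Here it must select $\{(0,0)\}$. This has three consequences.

[1] Action $0$ of player 2 is weakly dominated by $d$. So one can only ask for limits of undominated strategies, as Simon and Stinchcombe (1995) observed.

[2] All actions in $(0,1]$ are inferior responses to $(0,0)$. Deleting them leaves a $2\times2$ game in which $d$ still dominates $0$. If the concept is admissible in finite games, $\{(0,0)\}$ contains no solution of the smaller game. So forward induction cannot permit the deletion of *all* inferior responses. We will permit deletion within any compact set of them.

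[3] Give player 2 an isolated duplicate $0'$ of action $0$. Every equilibrium is now payoff equivalent to $(0,0')$. Every strategy near $0'$ gives $0'$ positive probability, and is therefore dominated. So limit undominated solutions cannot be closed under payoff equivalence. We will show instead that the solutions of a reduced game are exactly the images of the solutions of the original game. ◁

## 5 Existence

**Theorem 11 (existence and connectedness).** In every compact game, the stable sets form a non-empty compact subset of $\mathcal K(\Sigma)$. Each stable set is connected.

*Proof.* Apply Lemma 4 with $Y=P$, $Q=\Sigma$ and $\Psi(\eta,\kappa)=\mathrm{BR}(\tau(\eta,\kappa))$. It shows that $E$ covers $P$. By Theorem 9 with $T=\Sigma$, a stable set exists.

An open neighborhood of a limit of stable sets is a neighborhood of some stable set, and hence attainable. So the stable sets form a closed family. Finally, traces of continua are continua. A stable set is therefore a limit of continua, and hence connected. ∎

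## 6 Admissibility and forward induction

### 6.1 Perfection and limit undominatedness

A strategy $\sigma_i'$ *dominates* $\sigma_i$ if the function $U_i(\sigma_i'\mid\cdot)-U_i(\sigma_i\mid\cdot)$ on $\Sigma$ is non-negative and not identically zero. A profile is *limit undominated* if it is a limit of profiles of undominated strategies. The next lemma removes the need for strictly positive strategies.

**Lemma 12.** Every compact game has a profile $\nu^*$ such that all best responses to profiles that absorb $\nu^*$ are undominated.

*Proof.* Let $\mathcal H_i$ be the set of functions $U_i(\sigma_i'\mid\cdot)-U_i(\sigma_i\mid\cdot)$ for which $\sigma'_i$ dominates $\sigma_i$. The map $\sigma_i\mapsto U_i(\sigma_i\mid\cdot)$ is continuous for the supremum norm. So $\mathcal H_i$ lies in a compact metric space, and its cover by the open sets $\{h:h(\rho)>0\}$, $\rho\in\Sigma$, has a countable subcover. As $N$ is countable, there are profiles $\rho^1,\rho^2,\dots$ such that every $h\in\bigcup_i\mathcal H_i$ is positive at one of them. Put $\nu^*=\sum_k2^{-k}\rho^k$.

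Let $\tau$ absorb $\nu^*$, and take $h\in\mathcal H_i$ with $h(\rho^k)>0$. Then $\tau\ge a\rho^k$ for some $a>0$. By continuity, $h(\rho^k_J,\tau_{-J})>0$ for some finite $J\subseteq N$. Since $h$ is non-negative and multi-affine,
$$h(\tau)\ge a^{|J|}h(\rho^k_J,\tau_{-J})>0 .$$
So no dominated strategy is a best response to $\tau$. ∎

**Theorem 13 (admissibility).** Every element $\sigma$ of a stable set is a limit undominated Nash equilibrium. For every $\nu\in\Sigma$ and every neighborhood $O$ of $\sigma$, there are $\tau,\kappa\in O$ such that $\tau$ absorbs $\nu$ and $\kappa\in\mathrm{BR}(\tau)$. In particular, in the setting of FKVZ, $\sigma$ is a perfect equilibrium.

*Proof.* Take $O'$ and $\varepsilon$ from (∗) for $T=\{\sigma\}$. The compact sets that meet $O'$ form a neighborhood of the stable set. So some $(\varepsilon,\nu)$-continuum contains a point $(\eta,\kappa)$ with $\kappa\in O'$. Then $\kappa$ and $\tau=\tau(\eta,\kappa)$ are as required. Since BR has a closed graph, $\sigma\in\mathrm{BR}(\sigma)$. Taking $\nu=\nu^*$ gives limit undominatedness. ∎

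### 6.2 Deletion of strategies

**Theorem 14 (forward induction).** Let $S$ be a stable set of $\Gamma$, and let $\Gamma'$ be the restriction of $\Gamma$ to compact convex sets $\Sigma_i'\subseteq\Sigma_i$. Suppose there are a neighborhood $O$ of $S$ and $\nu\in\Sigma$ such that $\mathrm{BR}(\tau)\cap O\subseteq\Sigma'$ for every $\tau\in O$ that absorbs $\nu$. Then $S$ contains a stable set of $\Gamma'$.

*Proof.* Primes denote the objects of $\Gamma'$. Let $V$ be a closed neighborhood of $S\cap\Sigma'$ in $\Sigma'$. By compactness, $S$ has a closed neighborhood $O_1\subseteq O$ with $O_1\cap\Sigma'\subseteq V$. By Theorem 9, $X=E(O_1,\nu)$ covers some $P(\delta)$, and hence also its subset $P'(\delta)$.

The hypothesis and the closedness of $\Sigma'$ imply that the trace of $X$ lies in $O_1\cap\Sigma'\subseteq V$. A best response in $\Gamma$ that is available in $\Gamma'$ is a best response there as well. So $X|P'(\delta)\subseteq E'\cap(P'\times V)$. This is condition [3] of Theorem 9 for $S\cap\Sigma'$ in $\Gamma'$. ∎

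**Corollary 15.** Let $S$ be a stable set of a game with countably additive strategies. For each $i$, let $C_i\subseteq A_i$ be a compact, possibly empty, set of actions that are not best responses to any element of $S$. Delete from $A_i$ an open set of actions, each of which is dominated or lies in $C_i$. Then $S$ contains a stable set of the remaining game.

*Proof.* By compactness, $S$ has a neighborhood $O$ such that no action in any $C_i$ is a best response to a profile in $O$. If $\tau\in O$ absorbs $\nu^*$, then no deleted action is a best response to $\tau$. Best responses to $\tau$ thus give the deleted sets probability zero, and Theorem 14 applies. ∎

The remaining game is again a game with countably additive strategies, so the corollary can be applied any finite number of times.

## 7 Backward induction

### 7.1 Proper equilibrium

Consider a game with countably additive strategies. We follow the strong approach of Simon and Stinchcombe (1995). Let $\mathcal P=(\mathcal P_i)$ be a profile of finite Borel partitions of the action sets. For $R\in\mathcal P_i$, put $v_i(R,\tau)=\sup_{a\in R}U_i(a\mid\tau)$.

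A full-support profile $\tau$ is *$\varepsilon$-proper for $\mathcal P$* if each $\tau_i$ gives probability at least $1-\varepsilon$ to the pure best responses to $\tau$, and
$$\tau_i(R)\le\varepsilon\,\tau_i(R')\quad\text{whenever }R,R'\in\mathcal P_i\text{ and }v_i(R,\tau)<v_i(R',\tau).$$
A profile is *proper* if, for every $\mathcal P$, it is a limit of such profiles as $\varepsilon\downarrow0$.

**Theorem 16.** In a game with countably additive strategies, every stable set $S$ contains a proper equilibrium.

*Proof.* **A.** Fix $\mathcal P$, $\varepsilon\in(0,1)$ and a closed neighborhood $O$ of $S$. Take $\delta\le\varepsilon$ from Corollary 10. For each cell $R$, let $\rho_R$ be a discrete probability measure whose atoms form a dense subset of $R$. As in Kohlberg and Mertens (1986), let $W_i\subseteq\mathbb R^{\mathcal P_i}$ be the convex hull of the permutations of $(1,\varepsilon,\dots,\varepsilon^{|\mathcal P_i|-1})$, rescaled to have sum $\delta$. Define
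$$\Psi_i(\tau)=\Big\{\sum_Rw_R\rho_R:\ w\text{ maximizes }\sum_Rw_Rv_i(R,\tau)\text{ on }W_i\Big\}.$$
The functions $v_i(R,\cdot)$ are continuous, so $\Psi=\prod_i\Psi_i$ is Kakutani. Corollary 10 gives $\tau\in O$ with $\tau_i=(1-\delta)\kappa_i+\sum_Rw_R\rho_R$, where $\kappa\in\mathrm{BR}(\tau)$ and $w$ is a maximizer. This profile has full support.

Suppose that $v_i(R,\tau)<v_i(R',\tau)$. Then $\kappa_i(R)=0$. Every maximizing vertex of $W_i$, and hence every maximizer, has $w_R\le\varepsilon w_{R'}$. So $\tau$ is $\varepsilon$-proper for $\mathcal P$.

**B.** Let $\Pi(\mathcal P,\varepsilon)$ be the closure of the set of $\varepsilon$-proper profiles for $\mathcal P$. By Step A it meets $S$. If $\mathcal P'$ refines $\mathcal P$ and has at most $k$ cells per player, then $\Pi(\mathcal P',\varepsilon/k)\subseteq\Pi(\mathcal P,\varepsilon)$. To see this, compare each subcell of $R$ with the best subcell of $R'$. So the closed sets $S\cap\Pi(\mathcal P,\varepsilon)$ have the finite intersection property. Any point of their intersection is proper. ∎

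### 7.2 Sequential equilibrium

We use the model of Greinecker, Meier and Podczeck (2026). There are at most countably many players, and nature makes an initial move. In each period $r=1,2,\dots$, one player receives a signal and chooses an action. All spaces are Polish, and players recall their own signals and actions. The assumptions are as follows.

- The signal in period $r$ has a measurable density $g_r$ with respect to a fixed probability measure $\lambda_r$. The density may depend on the entire past. It is continuous in past actions and bounded by a $\lambda_r$-integrable function of the signal.
- The set of available actions is non-empty and compact. It depends measurably on the player's information and continuously on her past actions.
- Each payoff $u_i$ is a bounded measurable function of the play, jointly continuous in the actions.

Discounted stochastic games with finitely many states and actions are a special case.

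The *strategic measure* of a behavior strategy is the law of the player's own signals and actions when her signals are drawn independently from the $\lambda_r$. Let $\Sigma_i$ be the set of strategic measures of player $i$, with the metrizable topology of weak convergence. The law of the first $r$ periods of play has density $g_1\cdots g_r$ with respect to the product of nature's initial law and the corresponding marginals of the strategic measures. So it is affine in each of them. Greinecker, Meier and Podczeck (Section 3) prove that each $\Sigma_i$ is compact and convex and that expected payoffs are continuous. Hence this is a compact game.

An *information event* of period $r$ is a measurable set of private histories, including the current signal, of the player who moves in period $r$. It is *strategically relevant* if it has open action sections and can be reached with positive probability. The same authors show that a profile of full-support behavior strategies reaches every strategically relevant event with positive probability. They define a *sequential equilibrium* as a limit in $\Sigma$ of profiles that reach all these events and, conditional on each of them, are eventually $\varepsilon$-optimal for every $\varepsilon>0$.

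**Theorem 17 (backward induction).** Let $S$ be a stable set of such a game, $O$ a closed neighborhood of $S$, and $\beta$ a profile of behavior strategies. For all sufficiently small $\varepsilon>0$ there is a profile $b$ of behavior strategies, with strategic measures in $O$, such that:

[1] Every information event that has positive probability under $\beta$ has positive probability under $b$.

[2] Conditional on any information event of positive probability under $b$, the player $i$ who moves there gains at most $2\varepsilon\|u_i\|_\infty$ by changing her behavior from that period on.

Consequently, $S$ contains a sequential equilibrium.

In the proof, each player follows $\beta$ up to a random period and plays optimally afterwards. The geometric weights are in the spirit of quasi-perfection in finite games (van Damme, 1984; Miltersen and Sørensen, 2010).

*Proof.* **A.** For $q\ge1$, let $K_i^q$ be the set of elements of $\Sigma_i$ that have the same marginal on the periods before $q$ as the strategic measure of $\beta_i$. These sets are compact and convex, and $K_i^1=\Sigma_i$. Put $w_q=(1-\varepsilon)\varepsilon^{q-1}$ and
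$$K_i=\Big\{\sum_{q\ge2}\frac{w_q}{\varepsilon}\,m^q:\ m^q\in K_i^q\Big\}.$$
This set is a continuous affine image of $\prod_{q\ge2}K_i^q$, and hence a compact convex subset of $\Sigma_i$. Apply Corollary 10 with $\Psi_i(\tau)=\varepsilon\cdot\arg\max_{K_i}U_i(\cdot\mid\tau)$. We obtain $\tau\in O$ with
$$\tau_i=\sum_{q\ge1}w_q\,m_i^q,\qquad\text{where } m_i^q\text{ maximizes }U_i(\cdot\mid\tau)\text{ on }K_i^q .$$
Here $m_i^1$ is the intended strategy $\kappa_i$. Let $b$ be any profile with strategic measures $\tau$.

**B.** Let $H$ be an information event of period $r$. Its probability depends only on the marginals of the strategic measures on the periods before $r$. For every player, that marginal under $\tau$ is at least $\sum_{q\ge r}w_q=\varepsilon^{r-1}$ times the marginal under $\beta$. Only finitely many players move before period $r$, so [1] follows.

**C.** Let player $i$ move in period $r$, and let $b_i'$ be any behavior strategy of hers. Modify each of her strategies by switching to $b_i'$ from period $r$ on whenever $H$ occurs. This induces a transformation $L$ of $\Sigma_i$. Off $H$, the measure $Lm$ agrees with $m$. On $H$, it is the marginal of $m$ on her period $r$ information, continued by $b_i'$ and the later $\lambda_s$. Thus $L$ preserves countable convex combinations, and it preserves marginals on the periods before $r$.

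For $q\le r$ we have $Lm_i^q\in K_i^q$, so $U_i(Lm_i^q\mid\tau)\le U_i(m_i^q\mid\tau)$. For all $q\ge r$, the event $H$ has the same probability $p$ under $(m_i^q\mid\tau)$, so applying $L$ raises the payoff by at most $2p\|u_i\|_\infty$. Summing over $q$ gives
$$U_i(L\tau_i\mid\tau)-U_i(\tau)\le 2p\|u_i\|_\infty\sum_{q>r}w_q=2p\,\varepsilon^r\|u_i\|_\infty .$$
The probability of $H$ under $\tau$ is at least $p\sum_{q\ge r}w_q=p\,\varepsilon^{r-1}$. The gain is therefore at most $2\varepsilon\|u_i\|_\infty$ times that probability, which proves [2].

**D.** Take $\beta$ with full support, let $O$ shrink to $S$, and let $\varepsilon\downarrow0$. A subsequence of the resulting profiles converges to a point of $S$. By [1] and [2], this point is a sequential equilibrium. ∎

## 8 Invariance

The results of this section compare two games through the following lemma.

**Lemma 18.** Let $\tilde\Gamma$ and $\Gamma$ be compact games. Let $\Phi:\tilde\Sigma\to\Sigma$ be a map, and let $\Phi_*:\mathcal K(\tilde\Sigma)\to\mathcal K(\Sigma)$ send a set to its image. Suppose that a family $\mathcal U$ is attainable in $\Gamma$ if and only if $\Phi_*^{-1}(\mathcal U)$ is attainable in $\tilde\Gamma$. Then the stable sets of $\Gamma$ are exactly the images of the stable sets of $\tilde\Gamma$.

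*Proof.* Images of stable sets are stable because $\Phi_*$ is continuous. Conversely, let $S$ be stable in $\Gamma$, and let $\mathcal V$ be an open family containing $\mathcal F=\Phi_*^{-1}(\{S\})$. Since $\Phi_*$ is a closed map, $S$ has a neighborhood $\mathcal U$ with $\Phi_*^{-1}(\mathcal U)\subseteq\mathcal V$. So $\mathcal V$ is attainable, and Lemma 7 applies to $\mathcal F$. ∎

### 8.1 Equivalent strategies

**Theorem 19 (invariance).** Let $\tilde\Gamma$ and $\Gamma$ be compact games with the same players, and let $\Phi_i:\tilde\Sigma_i\to\Sigma_i$ be continuous affine surjections. Suppose there is $\tilde\nu^0\in\tilde\Sigma$ such that
$$\widetilde{\mathrm{BR}}(\tilde\tau)=\Phi^{-1}\big(\mathrm{BR}(\Phi\tilde\tau)\big)\quad\text{whenever $\tilde\tau$ absorbs }\tilde\nu^0 .$$
This holds in particular when $\tilde U_i=U_i\circ\Phi$ for all $i$. Then the stable sets of $\Gamma$ are exactly the images under $\Phi$ of the stable sets of $\tilde\Gamma$.

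*Proof.* Extend $\Phi$ to trembles by $\Phi_i(t\rho_i)=t\Phi_i(\rho_i)$. The extension is continuous and affine, and maps $\tilde P(t\tilde\mu,\delta)$ onto $P(t\Phi\tilde\mu,\delta)$. When $\tilde\eta$ absorbs $\tilde\nu^0$, we have $(\tilde\eta,\tilde\kappa)\in\tilde E$ if and only if $(\Phi\tilde\eta,\Phi\tilde\kappa)\in E$. We verify the hypothesis of Lemma 18.

**A.** Let $\Phi_*^{-1}(\mathcal U)$ be attainable. Given $\varepsilon$ and $\nu$, choose $\tilde\nu$ that absorbs both $\tilde\nu^0$ and a preimage of $\nu$. Take $\delta$ and $\tilde\mu$ for $(\varepsilon,\tilde\nu)$. For given $t$, let $\tilde Z$ be the corresponding continuum that covers $\tilde Q=\tilde P(t\tilde\mu,\delta)$.

Its image $Z$ is an $(\varepsilon,\nu)$-continuum with trace in $\mathcal U$. Put $Q=P(t\Phi\tilde\mu,\delta)$. The composition $\tilde Z|\tilde Q\to\tilde Q\to Q$ is essential by Lemma 2[1] and [2], and it factors through $Z|Q$. Hence $Z$ covers $Q$.

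**B.** Let $\mathcal U$ be attainable, and fix $\varepsilon$ and $\tilde\nu$. Replacing $\tilde\nu$ by its average with $\tilde\nu^0$, we may assume that it absorbs $\tilde\nu^0$. Put $\nu=\Phi\tilde\nu$, and take $\delta$ and $\mu$ for $(\varepsilon,\nu)$. Since $\mu$ absorbs $\nu$, we can write $\mu=a\nu+(1-a)\rho$ with $a>0$. Choose a preimage $\tilde\rho$ of $\rho$, and put $\tilde\mu=a\tilde\nu+(1-a)\tilde\rho$.

For given $t$, let $Z\subseteq E|P(c\nu,\varepsilon)$ be a continuum with trace in $\mathcal U$ that covers $Q=P(t\mu,\delta)$. We may take $c\le at$. Define
$$\tilde Z=\{(\tilde\eta,\tilde\kappa)\in\tilde P(c\tilde\nu,\varepsilon)\times\tilde\Sigma:\ (\Phi\tilde\eta,\Phi\tilde\kappa)\in Z\}.$$
This set maps onto $Z$ with convex fibers. So it is an $(\varepsilon,\tilde\nu)$-continuum with trace in $\Phi_*^{-1}(\mathcal U)$.

The set $\tilde Q=\tilde P(t\tilde\mu,\delta)$ lies in $\tilde P(c\tilde\nu,\varepsilon)$. Therefore $\tilde Z|\tilde Q$ maps, with convex fibers, onto the pull-back of $Z|Q$ along $\Phi:\tilde Q\to Q$. By Lemma 2, $\tilde Z$ covers $\tilde Q$. ∎

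**Remark.** The affine map $\sigma_i\mapsto(U_j(\sigma_i\mid\rho))_{j\in N,\rho\in\Sigma}$ identifies exactly the payoff equivalent strategies of player $i$. The images form a compact game, the *reduced form*. By Theorems 17 and 19, a stable set contains, up to payoff equivalence, a sequential equilibrium of every game of Section 7.2 that has the same reduced form.

### 8.2 Changes in the set of players

A non-empty set $I\subsetneq N$ is a *small world* if the payoffs of its members do not depend on the strategies of $J=N\setminus I$. Its members then play a compact game $\Gamma_I$.

**Theorem 20 (small worlds and decomposition).** If $I$ is a small world, the stable sets of $\Gamma_I$ are exactly the projections of the stable sets of $\Gamma$. If $J$ is also a small world, the product of a stable set of $\Gamma_I$ and a stable set of $\Gamma_J$ is stable in $\Gamma$.

*Proof.* **A.** We apply Lemma 18 to the projection $\Sigma\to\Sigma_I$. Suppose that an $(\varepsilon,\nu)$-continuum $Z$ of $\Gamma$ covers $Q=P(t\mu,\delta)=Q_I\times Q_J$. Its projection $Z_I$ is an $(\varepsilon,\nu_I)$-continuum of $\Gamma_I$. The essential map $Z|Q\to Q\to Q_I$ factors through $Z_I|Q_I$, so $Z_I$ covers $Q_I$.

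Conversely, fix $\varepsilon$ and $\nu$. Let $Z_I$ be an $(\varepsilon,\nu_I)$-continuum that covers $Q_I=P_I(t\mu_I,\delta)$, and put $Q_J=P_J(t\nu_J,\delta)$. Apply Lemma 4 on the continuum $Y=Z_I\times Q_J$ to the correspondence
$$\big((\eta_I,\kappa_I,\eta_J),\kappa_J\big)\mapsto\mathrm{BR}_J(\tau(\eta,\kappa)).$$
This gives a continuum $Z$ that is essential over $Y$. As $I$ is a small world, $Z$ lies in $E$, and so it is an $(\varepsilon,\nu)$-continuum. It maps onto $Y$, so its trace projects onto the trace of $Z_I$. Both maps in
$$Z|(Q_I\times Q_J)\to (Z_I|Q_I)\times Q_J\to Q_I\times Q_J$$
are essential. Hence $Z$ covers $P(t\mu,\delta)$ for $\mu=(\mu_I,\nu_J)$.

**B.** A neighborhood of a product $S_I\times S_J$ of stable sets contains all products of members of suitable neighborhoods of $S_I$ and $S_J$. Apply Definition 6 to these two neighborhoods, and take the smaller of the two values of $\delta$. By Lemma 2[1], the products of the resulting continua are as required. ∎

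Suppose next that $\Sigma_i=\Sigma_a\times\Sigma_b$ for some player $i$. This describes a player who acts through two agents $a$ and $b$, at most one of whom moves in any play. The *split game* $\Gamma'$ treats $a$ and $b$ as separate players, each with payoff $U_i$.

**Theorem 21 (player splitting).** The games $\Gamma$ and $\Gamma'$ have the same stable sets.

*Proof.* An affine function on $\Sigma_a\times\Sigma_b$ is additively separable, so the two games have the same best responses. Identify $P$ with $\{\eta\in P':|\eta_a|=|\eta_b|\}$. Then $E=E'|P$ and $P(t\mu,\delta)=P\cap P'(t\mu,\delta)$.

For $\eta\in P'$ and $\max(|\eta_a|,|\eta_b|)\le s\le1$, define $\pi_s(\eta,\kappa)\in P$ by adding $(s-|\eta_a|)\kappa_a$ to $\eta_a$ and $(s-|\eta_b|)\kappa_b$ to $\eta_b$. This leaves $\tau(\eta,\kappa)$ unchanged. We show that the two games have the same attainable families. Write $Q=P(t\mu,\delta)$ and $Q'=P'(t\mu,\delta)$.

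**A.** Let $Z'$ be an $(\varepsilon,\nu)$-continuum of $\Gamma'$ that covers $Q'$. Take its image under $(\eta,\kappa)\mapsto(\pi_s(\eta,\kappa),\kappa)$, with $s=\max(|\eta_a|,|\eta_b|)$. The image is an $(\varepsilon,\nu)$-continuum of $\Gamma$ with the same trace. It contains $Z'|Q$, so it covers $Q$.

**B.** Let $Z\subseteq E|P(c\nu,\varepsilon)$ be a continuum that covers $Q$. Then $t\mu\ge c\nu$, so $Q'\subseteq P'(c\nu,\varepsilon)$. Let $W$ be the set of $(\eta,\zeta,\kappa)\in P'(c\nu,\varepsilon)\times Z$ such that
$$|\eta_a|,|\eta_b|\le|\zeta_i|\quad\text{and}\quad\pi_{|\zeta_i|}(\eta,\kappa)=\zeta .$$
The fiber of $W$ over $(\zeta,\kappa)\in Z$ is convex and contains $\eta=\zeta$. So $W$ is a continuum. Its image $Z'$ under $(\eta,\zeta,\kappa)\mapsto(\eta,\kappa)$ is an $(\varepsilon,\nu)$-continuum of $\Gamma'$ with the same trace as $Z$.

By Lemma 3[3], the set of $(\eta,\zeta,\kappa)\in Q'\times (Z|Q)$ with $\zeta=\pi_\delta(\eta,\kappa)$ is essential over $Q'$. It lies in $W$, so its projection to $Q'$ factors through $Z'|Q'$. Hence $Z'$ covers $Q'$. ∎

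## 9 Relations to earlier notions

### 9.1 Finite games

In a finite game, $P(\delta)$ is a polytope and $E$ is semi-algebraic. We use the following formulation of the definition of Mertens (1989, 1991), with coefficients in our fixed field. Call a closed semi-algebraic set $X\subseteq E$ a *germ* if, for all sufficiently small $\delta>0$:

[M1] $X|\operatorname{int}P(\delta)$ is connected, and dense in $X|P(\delta)$;

[M2] $X$ spans $P(\delta)$.

Put $X_0=\{\kappa:(0,\kappa)\in X\}$. The *Mertens-stable sets* are the Hausdorff limits of the sets $X_0$, with $X$ a germ. Mertens records $\tau(\eta,\kappa)$ rather than $\kappa$. Near $\eta=0$ this is a semi-algebraic change of coordinates, and at $\eta=0$ it is the identity.

**Theorem 22.** In a finite game, a set is stable if and only if it is Mertens-stable.

*Proof.* The Vietoris topology is now that of the Hausdorff metric.

**A.** By Theorem 11, Mertens-stable sets are stable once $X_0$ is stable for every germ $X$. Fix an open $\mathcal U\ni X_0$, as well as $\varepsilon$ and $\nu$. Choose $\gamma\le\varepsilon$ so small that [M1] and [M2] hold at $\gamma$ and the trace of $X|P(\gamma)$ lies in $\mathcal U$. By Lemma 3, $X$ covers $P(\gamma)$.

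Let $\delta=\gamma/2$, and let $\mu$ be completely mixed. The semi-algebraic set $Y=X|\operatorname{int}P(\gamma)$ is connected, locally connected and locally compact. So each compact subset of $Y$ lies in a continuum $Z\subseteq Y$. Apply this to the union of $X|P(t\mu,\delta)$ and a finite subset of $Y$. By [M1], the finite subset can be taken so dense in $X|P(\gamma)$ that the trace of $Z$ lies in $\mathcal U$. The set $Z$ covers $P(t\mu,\delta)$. It is compact and its trembles are strictly positive, so it is an $(\varepsilon,\nu)$-continuum.

**B.** Let $S$ be stable and $r>0$. Take a closed semi-algebraic neighborhood $O$ of $S$ that lies within distance $r$ of $S$. Let $Y$ be the set of $(\eta,\kappa)\in E$ with $\kappa\in O$ and all coordinates of $\eta$ positive. Write $\|\eta\|=\max_i|\eta_i|$.

We use Hardt's triviality theorem (Bochnak, Coste and Roy, 1998, Thm 9.3.2). It gives $\gamma\in(0,1)$ such that the part of the pair $(\overline Y,Y)$ where $0<\|\eta\|<\gamma$ is semi-algebraically homeomorphic to a product $(0,\gamma)\times(G,F)$, with $\|\eta\|$ as first coordinate. Let $F^1,\dots,F^k$ be the components of $F$. Let $Y^j\subseteq Y$ correspond to $(0,\gamma)\times F^j$, and let $X^j$ be its closure. For $\delta<\gamma$, the set $X^j|\operatorname{int}P(\delta)$ corresponds to $(0,\delta)\times F^j$. It is connected, and by the product structure it is dense in $X^j|P(\delta)$. So every $X^j$ satisfies [M1].

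Choose $\varepsilon<\gamma$ such that, for each $j$, the trace of $X^j|P(\varepsilon)$ lies within distance $r$ of $X^j_0$. Apply Definition 6 with this $\varepsilon$ and a completely mixed $\nu$, to the family of compact subsets of $\operatorname{int}O$ at Hausdorff distance less than $r$ from $S$. We obtain $\delta$, $\mu$, and continua $Z_t$ that cover $P(t\mu,\delta)$.

Each $Z_t$ lies in a single $Y^j$, and some $j$ occurs for arbitrarily small $t$. By Lemma 8, this $X^j$ covers $P(\delta)$. So it satisfies [M2] and is a germ. Moreover, $X_0^j\subseteq O$, and every point of $S$ lies within distance $2r$ of $X_0^j$. As $r$ was arbitrary, $S$ is Mertens-stable. ∎

### 9.2 Games with finitely additive strategies

Let the action sets be countable, with all subsets measurable. An equilibrium is perfect in the sense of Marinacci (1997), or *M-perfect*, if it is a limit of profiles $\tau(\eta,\kappa)$ with $(\eta,\kappa)\in E$, where the trembles $\eta$ tend to zero and give every action positive weight. The proof of Theorem 13 shows that all elements of stable sets are M-perfect.

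FKVZ ask whether every perfect equilibrium of such a game is M-perfect. A discrete version of an example of Simon and Stinchcombe (1995) shows that the answer is no.

**Example C. A perfect equilibrium that is not M-perfect.** Let $A_1=\{*\}\cup\mathbb N$ and $A_2=\mathbb N$. With $x_k=2^{-k-1}$ and $y_l=2^{-l}$, put
$$u_1(k,l)=\min(x_k,\,y_l-x_k),\qquad u_1(*,l)=y_l/8,\qquad u_2(\cdot,l)=-y_l .$$
These payoffs are uniform limits of simple functions. The best responses of player 2 are always the diffuse charges, those that vanish on singletons. Let $\omega$ be the $\{0,1\}$-valued charge of a free ultrafilter on $\mathbb N$. Against a diffuse charge, action $k$ earns $-x_k$, while $*$ and $\omega$ earn $0$. So $(\omega,\omega)$ is a Nash equilibrium.

It is perfect. Every open neighborhood of $(\omega,\omega)$ contains $(l,l)$ and $(l,\omega)$ for some $l\in\mathbb N$. Against $l$, action $k=l$ earns $y_l/2$, and all other actions earn at most $y_l/4$. So $(l,\omega)$ remains a best response when $(l,l)$ is perturbed by a sufficiently small tremble that gives every action positive weight.

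It is not M-perfect. Let $(\eta,\kappa)\in E$, where $\eta$ gives every action positive weight and $s=|\eta_2|\le\frac12$. Since $\kappa_2$ is diffuse, action $k$ earns at most $-(1-s)x_k+sx_k\le0$, whereas $*$ earns a positive amount. Hence $\kappa_1(*)=1$, and player 1 chooses $*$ in every M-perfect equilibrium. ◁

## 10 Summary and conclusion

The requirements of Kohlberg and Mertens are compatible on the class of compact games, and they are met by a solution that agrees with Mertens' stability on finite games. Example B shows why admissibility has to be taken in the limit, why the deletion of inferior responses has to be restricted, and why invariance is stated in terms of images.

The proofs use continuity of payoffs on compact strategy sets throughout. They do not cover general discontinuous games, or dynamic games in which a continuum of actions is observed perfectly. In the latter class even subgame perfect equilibria may fail to exist (Harris, Reny and Robson, 1995), so a theory of stability there would need a weaker form of backward induction or an enlarged game.

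## Appendix. Detailed proofs for Section 2

We use the following standard properties of Čech cohomology of compact pairs over a field (Spanier, 1966, Ch. 6; Bredon, 1997, Ch. II).

- It is homotopy invariant, and has exact sequences of triples and natural cup products $H^*(T,A)\otimes H^*(T,B)\to H^*(T,A\cup B)$.
- *Strong excision.* $H^*(T,A)$ is the compactly supported cohomology of $T\setminus A$.
- *Continuity.* The cohomology of a directed intersection of compact pairs is the direct limit of their cohomologies.
- *Künneth formula.* The cohomology of a product of pairs is the tensor product of their cohomologies.
- *Vietoris–Begle theorem.* A surjection of compact spaces with acyclic fibers induces an isomorphism.

**Proof of Lemma 2.** [1] Taking $Y'$ to be a point shows that essential maps are onto. A pull-back of a pull-back is a pull-back, and a pull-back of a composition is a composition of pull-backs. This gives the statements on pull-backs, compositions and factors. Finally, $p\times q$ is the composition of $p\times\mathrm{id}$ and $\mathrm{id}\times q$, which are pull-backs of $p$ and $q$.

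[2] Compact convex sets are acyclic, and the hypothesis passes to pull-backs. So the Vietoris–Begle theorem and the five lemma give isomorphisms in Definition 1. The isomorphism on $H^0$ gives connectedness.

[3] Pull-backs commute with intersections. By continuity, a class that vanishes on the intersection already vanishes on some member of the family.

[4] A component of a compact space is the intersection of the clopen sets that contain it. If no component is essential, then by [3] each lies in a clopen set that is not essential. Finitely many of these sets cover $X$. Making them disjoint gives a partition without an essential cell. ∎

The remaining proofs need two lemmas. The first is a standard approximation argument (cf. Cellina, 1969).

**Lemma 23.** Let $\Psi:T\rightrightarrows Q$ be a Kakutani correspondence from a compact space to a compact convex set, and let $G$ be an open neighborhood of its graph. There is a finite $F\subseteq Q$ such that, for every polytope $D$ with $F\subseteq D\subseteq Q$, some map $f:T\to D\setminus\partial D$ has its graph in $G$.

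*Proof.* For each $y\in T$, local convexity and upper hemicontinuity give an open $V_y\ni y$ and a convex $C_y\subseteq Q$ with $\Psi(V_y)\subseteq C_y$ and $V_y\times C_y\subseteq G$. Take a finite partition of unity $(\varphi_k)$ such that the sets $\{\varphi_k>0\}$ are non-empty and form a star refinement of $(V_y)$. Choose $y_k$ with $\varphi_k(y_k)>0$, and $q_k\in\Psi(y_k)$. Let $F$ be the set of the $q_k$, and put $f_0=\sum_k\varphi_kq_k$.

A point $x$ and all the $y_k$ with $\varphi_k(x)>0$ lie in a single $V_y$. So $(x,f_0(x))\in V_y\times C_y\subseteq G$. Now take $f=(1-s)f_0+sd$, with $d\in D\setminus\partial D$ and $s>0$ small. ∎

**Lemma 24.** Let $q$ map a compact space $T$ to a polytope $D$. Put $\partial T=q^{-1}(\partial D)$ and $b=q^*[D]\in H^*(T,\partial T)$. Let $W\supseteq\partial T$ be closed.

[1] If some map $f:T\to D\setminus\partial D$ differs from $q$ at every point of $W$, then $b$ vanishes on $(W,\partial T)$.

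[2] Suppose that $b$ vanishes on $(W,\partial T)$, and let $V$ be closed with $V\cup W=T$. If $a\in H^*(T,A)$ and $a\smile b\ne0$, then $a$ does not vanish on $(V,V\cap A)$.

*Proof.* [1] For $x\in W$, let $q'(x)$ be the point where the ray from $f(x)$ through $q(x)$ meets $\partial D$. The map $q'$ is continuous and equals $q$ on $\partial T$. So on $W$, the straight-line homotopy deforms $q$ into $\partial D$ while keeping it fixed on $\partial T$.

[2] By exactness, $b$ comes from $H^*(T,W)$. If $a$ vanished on $(V,V\cap A)$, then by excision and exactness it would come from $H^*(T,V\cup A)$. Their product would then come from $H^*(T,T)=0$. ∎

**Proof of Lemma 3.** If $p$ is essential, then $X$ spans every polytope in $Q$. So [1] implies [2]. Taking $Y=Q$ and $\Psi(y,x)=\{y\}$ shows that [3] implies [1].

Assume [2], and let $C$ be the set in [3]. A pull-back of $C$ is a set of the same form. So it suffices to show that a non-zero class $a\in H^*(Y,B)$ does not vanish when pulled back to $C$. By continuity, we may replace $C$ by a closed neighborhood $V$ in $Y\times X$.

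The compact set $\{(y,x,p(x)):(y,x)\notin\operatorname{int}V\}$ misses the graph of $\Psi$. By Lemma 23 and [2], there are a polytope $D$ spanned by $X$ and a map $f:Y\times X\to D\setminus\partial D$ such that $f(y,x)\ne p(x)$ outside $\operatorname{int}V$. Put
$$T=Y\times p^{-1}(D),\qquad q(y,x)=p(x),\qquad W=(T\setminus\operatorname{int}V)\cup\partial T .$$
By Lemma 24[1], $b$ vanishes on $(W,\partial T)$. By the Künneth formula, the product of $b$ with the pull-back of $a$ to $T$ is non-zero. By Lemma 24[2], $a$ does not vanish on $V\cap T$, and hence not on $V$. This proves [3].

For the last statement, partition $X$ into closed sets $X_1,\dots,X_k$. If none is essential, each $X_j$ violates [2] at some finite set $F_j$. But $X$ spans the convex hull $D$ of $\bigcup_jF_j$. Cohomology splits over the partition, so some $X_j$ spans $D$, a contradiction. Now apply Lemma 2[4]. ∎

**Proof of Lemma 4.** Suppose that the fixed point set has a partition into closed sets $F_1,\dots,F_k$, none of which is essential over $Y$. By Lemma 2[4], it suffices to derive a contradiction. By Lemma 2[1] and [3], the $F_j$ have pairwise disjoint closed neighborhoods $V_j$ in $Y\times Q$ that are not essential.

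As in the previous proof, Lemma 23 gives a polytope $D\subseteq Q$, say of dimension $m$, and a map $f:Y\times Q\to D\setminus\partial D$ such that $f(y,x)=x$ only on $\bigcup_j\operatorname{int}V_j$. Let $T=Y\times D$, and let $q$ be the projection to $D$. Put
$$O_j=(T\setminus\partial T)\cap\operatorname{int}V_j,\qquad W_j=T\setminus O_j,\qquad W=\bigcap_jW_j .$$
By Lemma 24[1] and exactness, $b$ comes from $H^m(T,W)$. The open sets $O_j$ are disjoint, so strong excision gives $H^m(T,W)=\bigoplus_jH^m(T,W_j)$. Thus $b=\sum_jb_j$, where $b_j\in H^m(T,\partial T)$ vanishes on $(W_j,\partial T)$.

Since $Y$ is connected, the Künneth formula shows that $H^m(T,\partial T)$ is one-dimensional and generated by $b$. So some $b_j$ is a non-zero multiple of $b$. For this $j$, the class $b$ itself vanishes on $(W_j,\partial T)$.

Take any $g:Y'\to Y$ and any non-zero $a\in H^*(Y',B)$. On $g^*T=Y'\times D$, the pull-back of $b$ vanishes on $g^*W_j$. By the Künneth formula, its product with the pull-back of $a$ is non-zero. The sets $g^*W_j$ and $g^*(V_j\cap T)$ cover $Y'\times D$. By Lemma 24[2], $a$ does not vanish on $g^*(V_j\cap T)$, and hence not on $g^*V_j$. So $V_j$ is essential, a contradiction. ∎

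## References

Al-Najjar, N. (1995). Strategically stable equilibria in games with infinitely many pure strategies. *Mathematical Social Sciences* 29.

Bajoori, E., J. Flesch and D. Vermeulen (2013). Perfect equilibrium in games with compact action spaces. *Games and Economic Behavior* 82.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Bredon, G. (1997). *Sheaf Theory*, 2nd ed. Springer.

Browder, F. (1960). On continuity of fixed points under deformations of continuous mappings. *Summa Brasiliensis Mathematicae* 4.

Carbonell-Nicolau, O. (2011). On strategic stability in discontinuous games. *Economics Letters* 113.

Cellina, A. (1969). Approximation of set valued functions and fixed point theorems. *Annali di Matematica Pura ed Applicata* 82.

van Damme, E. (1984). A relation between perfect equilibria in extensive form games and proper equilibria in normal form games. *International Journal of Game Theory* 13.

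Dold, A. (1976). The fixed point transfer of fibre-preserving maps. *Mathematische Zeitschrift* 148.

Flesch, J., C. Kops, D. Vermeulen and A. Zseleva (2025). A general definition of perfect equilibrium. arXiv:2511.16367.

Govindan, S. and R. Wilson (2025). Axiomatic equilibrium selection in generic extensive-form games. arXiv:2504.16908.

Greinecker, M., M. Meier and K. Podczeck (2026). Sequential equilibria in a class of infinite extensive form games. arXiv:2604.25784.

Harris, C., P. Reny and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization. *Econometrica* 63.

Hillas, J. (1990). On the definition of the strategic stability of equilibria. *Econometrica* 58.

Khan, M. A., A. P. Pedersen and M. Stinchcombe (2026). All games have equilibria. arXiv:2607.15452.

Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. *Econometrica* 54.

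Marinacci, M. (1997). Finitely additive and epsilon Nash equilibria. *International Journal of Game Theory* 26.

Mertens, J.-F. (1989, 1991). Stable equilibria: a reformulation, Parts I and II. *Mathematics of Operations Research* 14 and 16.

Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10.

Miltersen, P. B. and T. B. Sørensen (2010). Computing a quasi-perfect equilibrium of a two-player game. *Economic Theory* 42.

Myerson, R. and P. Reny (2020). Perfect conditional ε-equilibria of multi-stage games with infinite sets of signals and actions. *Econometrica* 88.

Norman, T. (2018). Inefficient stage Nash is not stable. *Journal of Economic Theory* 178.

Simon, L. and M. Stinchcombe (1995). Equilibrium refinement for infinite normal-form games. *Econometrica* 63.

Simon, R., S. Spież and H. Toruńczyk (2020). Myopic equilibria, the spanning property, and subgame bundles. arXiv:2007.12876.

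Solan, E. and O. N. Solan (2022). Browder's theorem: from one-dimensional parameter space to general parameter space. arXiv:2210.16369.

Spanier, E. (1966). *Algebraic Topology*. McGraw-Hill.

Whitmeyer, M. (2026). There ain't no such thing as a free equilibrium. arXiv:2608.06327.
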